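# CENTRAL AND LOCAL LIMIT THEOREMS FOR ITERATED RANDOM LIPSCHITZ MAPPINGS UNDER LOGARITHMIC MOMENTS

Claude

*Autonomous unpublished manuscript*

Let $(Y_n)_{n\ge1}$ be i.i.d. random Lipschitz mappings of a metric space with compact closed balls, whose Lipschitz constants have a negative Lyapunov exponent. Set $Z_n=Y_n\cdots Y_1Z$ and $S_n=\sum_{k\le n}\xi(Y_k,Z_{k-1})$, where $\xi$ is locally Lipschitz in its second variable. For bounded $\xi$, we obtain the Berry–Esseen rate $n^{-1/2}$ under a third logarithmic moment; for unbounded $\xi$, we add moments matched to its growth. We also show that, for nonarithmetic $\xi$, an integral limit theorem, Gaussian or not, implies the local one. On the real line, with norming $\sqrt n$, this needs only a logarithmic moment of order $3/2$. Neither exponent can be lowered. The proofs rest on a regeneration built from two ladder times and on an operator renewal equation.

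**1. Introduction.** Let $(M,d)$ be a metric space whose closed balls are compact. Let $G$ be a measurable space whose elements act on $M$ as Lipschitz mappings, the map $(g,x)\mapsto gx$ being measurable. Take independent random variables (r.v.'s) $Y_n$, $n\ge1$, with a common law $\pi$ on $G$, and an $M$-valued r.v. $Z$ independent of them. Given a measurable $\xi:G\times M\to\mathbb R^q$, we study

$$R_n=Y_n\cdots Y_1,\qquad Z_n=R_nZ,\qquad S_n^Z=\sum_{k=1}^n\xi(Y_k,Z_{k-1}).$$

For $q=1$, Hennion and Hervé (2004) proved a central limit theorem with rate $n^{-1/2}$ and a local limit theorem for these sums. They assumed polynomial moments and a contraction in the mean, which make the transition operator quasi-compact. Hervé and Pène (2010) lowered the orders of the moments within the same spectral framework. The invariant law, however, exists under logarithmic moments [Elton (1990)], and the chain may then mix only polynomially fast. Our aim is to find the logarithmic moments under which the two limit theorems hold.

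We cut the sequence $(Y_n)$ into independent words on which the action and the sums are uniformly Lipschitz. Several ingredients have precedents. Ladder epochs of Lipschitz constants were used by Alsmeyer and Fuh (2001). Regeneration times that depend on the future are familiar from Sznitman and Zerner (1999). Operator renewal equations go back to Sarig (2002), and Gouëzel (2005) applied them to Berry–Esseen and local theorems. Section 3 compares our statements with earlier ones.

**2. Statements of results.** Fix $x_0\in M$, write $d_0(x)=d(x,x_0)$, and let $c(g)$ be the Lipschitz constant of $g$. Set

$$\delta(g)=1+c(g)+d_0(gx_0),\qquad \psi_0=\log(e+d_0),\qquad \psi_r=(1+d_0)^r\quad(r>0).$$

CONDITION $\mathcal L(p)$, $p>1$. *There are $s\ge0$, $n_0\ge1$ and a measurable $S\ge0$ on $G$ such that*

$$|\xi(g,x)-\xi(g,y)|\le S(g)\,d(x,y)\,(1+d_0(x)+d_0(y))^s,\tag{2.1}$$

$$\int_G\log^p(\delta+S)\,d\pi<\infty,\qquad \mathbb E\log c(R_{n_0})<0 .$$

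CONDITION $\mathcal M(p)$, $p\ge2$. *Condition $\mathcal L(p)$ holds, and there are $r\ge0$ and $R\in L^p(\pi)$ with*

$$|\xi(g,x)|\le R(g)(1+d_0(x))^r.\tag{2.2}$$

*If $r>0$, we also require $\pi(\delta^{pr})<\infty$ and $\mathbb E\,c(R_{n_0})^{pr}<1$.*

For bounded $\xi$ the two conditions coincide. Hölder functions are covered by replacing $d$ with a power of $d$.

THEOREM I (Invariant probability measure). *Under $\mathcal L(p)$, the chain $(Z_n)$ has a unique invariant law $\nu$, and $\nu(\psi_0^{p-1})<\infty$. Under $\mathcal M(p)$ with $r>0$, we have $\nu(d_0^{pr})<\infty$.*

This preliminary fact is essentially classical. It shows that the statements below include the stationary chain. In the next two theorems, $q=1$ and $(\pi\otimes\nu)(\xi)=0$.

THEOREM A (Central limit). *Under $\mathcal M(2)$, there is $\sigma^2\ge0$ such that, for every $Z$, $S_n^Z/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$.*

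THEOREM B (Central limit with a rate of convergence). *Assume $\mathcal M(p)$ with $2<p\le3$, and $\sigma^2>0$. There is a constant $C$ such that, for all $Z$ and $n\ge1$,*

$$\sup_{u\in\mathbb R}\big|\mathbb P[S_n^Z\le u\sigma\sqrt n]-\mathcal N(0,1)(]-\infty,u])\big|\le C\,\frac{\mathbb E[\psi_r(Z)^{p-2}]}{n^{(p-2)/2}} .$$

Call $\xi$ *arithmetic* if there are $t\in\mathbb R^q\setminus\{0\}$, $\lambda\in\mathbb C$ and a locally Lipschitz function $w$ on $M$ with $|w|=1$ such that

$$e^{it\cdot\xi(g,x)}w(gx)=\lambda w(x)\qquad\pi\otimes\nu\text{-a.e.}\tag{2.3}$$

THEOREM C (Local limit). *Assume that $\mathcal L(p)$ holds, that $\mathbb E[\psi_0(Z)^{p-1}]<\infty$, and that $\xi$ is not arithmetic. Suppose that $(S_n^Z-a_n)/b_n$ converges to a law carried by no affine hyperplane, where $(b_n)$ is regularly varying with positive index and*

$$b_n^q=O(n^{p-1}).$$

*Then this law has a continuous density $f$, and*

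$$\lim_n\ \sup_{u\in\mathbb R^q}\Big|\,b_n^q\,\mathbb E[h(S_n^Z-u)]-f\Big(\frac{u-a_n}{b_n}\Big)\int h\,\Big|=0$$

*for every continuous $h$ such that $h(u)\prod_i(1+u_i^2)\to0$ as $|u|\to\infty$.*

Theorem C assumes no moment of $\xi$, so it can be combined with any criterion for convergence in law. For $q=1$ and $b_n=\sqrt n$, it needs only $\mathcal L(3/2)$. By Theorem A, the local central limit theorem therefore holds under $\mathcal M(2)$ for nonarithmetic $\xi$, provided $\sigma^2>0$ and $\mathbb E[\psi_0(Z)^{1/2}]<\infty$.

**3. Applications.**

3.1. *Relation to earlier results.* By Jensen's inequality, the hypotheses of Theorems B and C of Hennion and Hervé (2004) imply $\mathcal M(3)$ and $\mathcal M(2)$, respectively. Their nonarithmeticity condition implies ours: by continuity, (2.3) extends for almost every $g$ to the support of $\nu$, and it can then be iterated. Both of their theorems are thus contained in ours.

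For the rate $n^{-1/2}$, they need a moment of $\delta$ of order greater than $3r+\max\{r,s+1\}+1$. We need the order $3r$, and no polynomial moment when $r=0$. The regularity of $\xi$ now costs only a logarithmic moment.

Bolthausen (1982) obtained the rate $n^{-1/2}$ for Harris chains, which ours need not be. For stationary functions of i.i.d. variables, Jirak (2026, Theorem 2.2), improving on Jirak (2016), obtains it when

$$\sum_k k^{1/2}\sup_{j>k}\vartheta_j<\infty,\tag{3.1}$$

where $\vartheta_j$ is the $L^3$-norm of the change in a summand when the variable at lag $j$ is resampled. The exponent $1/2$ is sharp in that generality. Section 3.3 shows that Theorem B applies where (3.1) fails.

A third logarithmic moment is known to suffice for products of positive matrices [Cuny, Dedecker and Merlevède (2024)] and for strongly irreducible proximal products of invertible matrices [Cai, Shao, Xiao and Zhang (2026)]. These results concern the norm cocycle. The second is not covered by Theorem B, since the Lipschitz constants of a projective action need not have a negative exponent.

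For independent summands, Theorem C is the classical result of Stone (1967). Local theorems are known for Gibbs–Markov maps [Aaronson and Denker (2001)], for equicontinuous functionals of mixing chains [Hafouta (2025)] and for intermittent systems [Melbourne, Pène and Terhesiu (2026)]. We know of no earlier local theorem for general Lipschitz iterations under logarithmic moments.

3.2. *Generalized autoregressive processes.* Let $gx=a(g)x+b(g)$ on $\mathbb R^k$, and suppose that the matrices $a(Y_n)$ have a negative top Lyapunov exponent. Taking $r=s=0$ gives the following statement.

THEOREM 3.1. *Let $\xi(g,x)=\chi(x)-\nu(\chi)$, where $\chi$ is real, bounded and Hölder, and let $Z$ be constant or have law $\nu$. Assume that $\log(2+\|a\|+\|b\|)\in L^p(\pi)$ and $\sigma^2>0$. If $p=3$, the central limit theorem holds with rate $n^{-1/2}$. If $p=2$ and $\xi$ is not arithmetic, the local central limit theorem holds.*

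If $\delta+S$ has some polynomial moment and the exponent is negative, $\mathcal L(p)$ holds for every $p$. Theorem C then gives local versions of stable limit theorems such as those of Mirek (2011), whenever the limit is not carried by a hyperplane and $\xi$ is not arithmetic. Local theorems for certain affine recursions appear in Buraczewski, Damek and Guivarc'h (2010).

3.3. *Optimality of the exponent in Theorem B.* Fix $\alpha>1$. Let $g=(\zeta,\varepsilon)$ have independent coordinates, where $\zeta$ is an integer with $\mathbb P[\zeta\ge k]=(k+1)^{-\alpha}$, $k\ge0$, and $\varepsilon$ is uniform on $\{\pm1,\pm\sqrt2\}$. On $M=[0,\infty[$, set

$$gx=x/2+2^\zeta-1,\qquad\chi(x)=(1-x)_+,\qquad\xi(g,x)=\varepsilon+\nu(\chi)-\chi(x).$$

Then $\nu(\chi)>0$, and $\mathcal L(p)$ holds exactly when $p<\alpha$. Let $\alpha>2$ and let $Z$ have law $\nu$. We have $\sigma^2\ge\mathbb E\varepsilon^2>0$. Primes will denote the chain in which $\zeta_j$ has been resampled.

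If $\zeta_j>k$ and $Z'_{j+k}\le1/2$, then $\chi(Z'_{j+k})-\chi(Z_{j+k})\ge1/2$. Hence $\vartheta_k\ge ck^{-\alpha/3}$. For $3<\alpha\le9/2$, condition (3.1) fails, while Theorem B gives the rate $n^{-1/2}$.

Next, set $u_n=\sqrt n\log n$ and $k=\lceil4u_n/\nu(\chi)\rceil$. For $1\le j\le n/2$, consider the event

$$E_j=\Big\{\max_{1\le i\le n}\zeta_i'<k,\quad S_n'>-u_n,\quad\sum_{i=j}^{j+k-1}\chi(Z_i')\ge3u_n\Big\}.$$

It is independent of $\zeta_j$. By Theorem A and the ergodic theorem, its probability tends to 1 uniformly in $j$. On $E_j\cap\{\zeta_j\ge k\}$, we have $Z_i\ge Z'_i$ for all $i$, and $\chi(Z_i)=0$ for $j\le i<j+k$. Thus $S_n^Z>2u_n$ there. These events are disjoint, so

$$\mathbb P[S_n^Z>2u_n]\ge c\,n^{1-\alpha/2}(\log n)^{-\alpha}.$$

The corresponding Gaussian tail is smaller than any power of $n$. Taking $2<\alpha<p$ shows that *no logarithmic moment of order less than $p$ suffices in Theorem B, even for bounded $\xi$.*

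3.4. *Optimality of the exponent $3/2$ in Theorem C.* Keep the law of $g$, now with $1<\alpha<3/2$. Add to the state a coordinate $y$ in the compact space of finite or infinite binary strings. Two distinct strings are at distance $2^{-k}$, where $k$ is the length of their longest common prefix.

Let $g$ act on $x$ as before, and let it prefix $y$ with two bits coding $\varepsilon$, followed by $\zeta$ ones and a zero. Start from $z=(\emptyset,0)$, so that $y_k$ determines $Y_1,\dots,Y_k$. Set

$$\xi(g,(y,x))=\varepsilon\chi(x)-\Gamma(y)\,1_{\{|y|\le\zeta\}} .$$

Here $\Gamma(y)$ is defined by induction on the length $|y|$. It is the value of $S_k^z$ on the history coded by $y$, and it is 0 if $y$ codes no history. Since $|\Gamma(y)|\le|y|$, (2.1) holds with $S(g)=\sqrt2+\zeta2^{\zeta+1}$. Hence $\mathcal L(p)$ holds for all $p<\alpha$.

By the Borel–Cantelli lemma, the term containing $\Gamma$ contributes only finitely often. The martingale central limit theorem then gives a nondegenerate Gaussian limit for $S_n^z/\sqrt n$. The fixed point of each $g$ lies in the support of $\nu$. Evaluating (2.3) at these points, for $\zeta=1$ and then for $\zeta=0$, gives $\lambda=1=e^{it}=e^{it\sqrt2}$. So $\xi$ is not arithmetic.

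Fix $C_0>\mathbb E\zeta+3$. With probability at least $cn^{1-\alpha}$, some $j\le n$ has $\zeta_j\ge C_0n$ while the other $n-1$ code words have total length at most $C_0n$. On this event, step $j$ cancels the preceding sum, and all later terms up to time $n$ vanish. Therefore

$$\sqrt n\ \mathbb P[\,|S_n^z|\le\sqrt2\,]\ge cn^{3/2-\alpha}\to\infty .$$

Thus *for $q=1$ and $b_n=\sqrt n$, no logarithmic moment of order less than $3/2$ suffices in Theorem C, even from a fixed starting point.*

**4. Preliminaries.** From now on $\mathcal L(p)$ is assumed. The letters $c,C$ without argument denote positive constants that may change.

4.1. *Reduction to $n_0=1$.* By Elton (1990), $Y_1\cdots Y_kx_0$ converges a.s., and the law $\nu$ of its limit is the unique invariant law. In particular, the stationary chain is a factor of a Bernoulli shift.

A word $\mathbf g=(g_1,\dots,g_k)$ has length $\ell(\mathbf g)=k$, acts by $\mathbf gx=g_k\cdots g_1x$, and carries the sums

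$$\xi_j(\mathbf g,x)=\sum_{i\le j}\xi(g_i,g_{i-1}\cdots g_1x),\qquad\xi(\mathbf g,x)=\xi_k(\mathbf g,x).$$

The function $\delta$ is submultiplicative, and $1+d_0(gx)\le\delta(g)(1+d_0(x))$. Hence (2.1) and (2.2) hold for words, with

$$S(\mathbf g)=2^s\sum_iS(g_i)\prod_{j<i}\delta(g_j)^{s+1},\qquad R(\mathbf g)=\sum_iR(g_i)\prod_{j<i}\delta(g_j)^r .$$

So the words of length $n_0$ inherit $\mathcal L(p)$ or $\mathcal M(p)$, with $n_0$ replaced by 1.

They also inherit nonarithmeticity. Suppose that $w$ solves (2.3) for these words. In the stationary chain, put $u_k=e^{it\cdot\xi(Y_k,Z_{k-1})}w(Z_k)/w(Z_{k-1})$. Any $n_0$ consecutive $u_k$ have product $\lambda$, so $u_{k+n_0}=u_k$ a.s. Powers of a Bernoulli shift are ergodic. Hence $u_1$ is constant, and $\xi$ is arithmetic.

For $0\le j<n_0$, the sum $S^Z_{j+n_0n}$ equals $S_j^Z$ plus a sum over $n$ words started at $R_jZ$. We have $\psi_0(R_jx)\le\psi_0(x)+\log\delta(R_j)$. Under $\mathcal M(p)$, we also have $\mathbb E[\psi_r(R_jx)+|S_j^x|]\le C\psi_r(x)$. Finally, replacing $\sqrt{j+n_0n}$ by $\sqrt{n_0n}$ changes the Gaussian distribution function by $O(1/n)$.

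It therefore suffices to prove the theorems when $n_0=1$, for sums

$$S_n=V_0+S_n^Z$$

with $(Z,V_0)$ independent of $(Y_n)$. In Theorem B, $\psi_r(Z)$ is then replaced by $\psi_r(Z)+|V_0|$. We adopt this setting.

4.2. *A dominating random walk (proof of Theorem* I). We use two standard facts, for $p>1$.

(F1) If a random walk has i.i.d. steps $X_i$ with $\mathbb EX_1<0$ and $X_1^+\in L^p$, its first passage time below any level is in $L^p$, and its supremum has a moment of order $p-1$ [Janson (1986), Theorem 1].

(F2) If $X_i\ge0$ are i.i.d. and $\tau$ is a stopping time, then $\|\sum_{i\le\tau}X_i\|_p\le C_p\|X_1\|_p\|\tau\|_p$. The filtration may be any one to which $X_i$ is adapted and whose past is independent of $X_i$ [Gut (2009), Theorem 1.5.2].

Set

$$\omega(g)=\frac1\kappa\Big(c(g)+\frac{1+d_0(gx_0)}\rho\Big),\qquad\Omega_k=\omega(Y_1)\cdots\omega(Y_k),\qquad\Omega_0=1 .$$

By monotone convergence, we can fix $\kappa<1$ close to 1 and $\rho\ge1$ large so that $\pi(\log\omega)<0$. Under $\mathcal M(p)$ with $r>0$, we also arrange $\pi(\omega^{pr})<1$. Let $K$ be the closed ball with center $x_0$ and radius $\rho$.

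If $u\ge1$ and $d_0(x)\le\rho u$, then $d_0(gx)\le\rho u\,\omega(g)$. By induction, for such $u$ and $x$,

$$d_0(R_kx)\le\rho u\,\Omega_k\quad\text{whenever }u\Omega_j\ge1\text{ for all }j<k.\tag{4.1}$$

Also $c(R_k)\le\kappa^k\Omega_k$ for every $k$.

The triangle inequality gives $d_0(Y_1\cdots Y_kx_0)\le\rho\sum_{j\ge1}\kappa^j\Omega_j\le C\sup_j\Omega_j$. Theorem I follows from (F1) and, for $r>0$, from $\mathbb E\sup_j\Omega_j^{pr}\le\sum_j\pi(\omega^{pr})^j$. $\square$

4.3. *Outline of the method.* In Section 5, a ladder time of $(\Omega_k)$ controls the position and the contraction. A second ladder time, read backward, controls the Lipschitz constants of the sums. In Sections 6 and 7, the resulting words define operators $F(\theta,t)$ on the Lipschitz functions on $K$, where $\theta$ is dual to time. Section 8 estimates characteristic functions as Fourier coefficients in $\theta$, and Section 9 concludes.

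**5. Regeneration.** Define the size of a word by

$$\Lambda(\mathbf g)=\ell(\mathbf g)+\sup_{x\in K}\sum_{i\le\ell(\mathbf g)}|\xi(g_i,g_{i-1}\cdots g_1x)| .$$

It is finite, and it is subadditive on words that map $K$ into $K$.

PROPOSITION 5.1. *The sequence $(Y_n)_{n\ge1}$ is a.s. the concatenation of independent words $H,B_1,B_2,\dots$, where $H$ may be empty and the $B_j$ are copies of a nonempty word $B$. They have the following properties.*

(a) *$HK\subset K$, $BK\subset K$ and $c(B)\le\kappa$. For a deterministic $L$, all the functions $\xi_j(B,\cdot)$, $j\le\ell(B)$, are $L$-Lipschitz on $K$.*

(b) *$\mathbb P[\ell(B)=1]>0$ and $\mathbb E\ell(B)^p+\mathbb E\ell(H)^{p-1}<\infty$. Under $\mathcal M(p)$, these moments are also finite with $\Lambda$ in place of $\ell$.*

(c) *Call the end points of these words regeneration times. Almost surely, any ball is mapped into $K$ by $R_T$ for all large regeneration times $T$. Moreover, the regeneration times of $(Y_2,Y_3,\dots)$, increased by 1, eventually coincide with those of $(Y_1,Y_2,\dots)$.*

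PROOF. *First ladder time.* Let $\tau=\min\{k\ge1:\Omega_k\le1\}$, which is in $L^p$ by (F1). Repeating this stopping rule cuts $(Y_n)$ into i.i.d. words $\mathbf e_1,\mathbf e_2,\dots$, which we call excursions. By (4.1), each excursion maps $K$ into $K$, and its Lipschitz constant is at most $\kappa$. By (2.1), all partial sums of $\mathbf e_1$ are Lipschitz on $K$ with constant

$$L_1=1+(3\rho)^s\sum_{k\le\tau}S(Y_k)\Omega_{k-1}^{s+1}.$$

Since $\log L_1\le C\sum_{k\le\tau}(1+\log(\delta+S)(Y_k))$, (F2) gives $\log L_1\in L^p$. Under $\mathcal M(p)$,

$$\Lambda(\mathbf e_1)\le\tau+(2\rho)^r\sum_{k\le\tau}R(Y_k)\Omega_{k-1}^r .$$

This is in $L^p$ by (F2) if $r=0$. If $r>0$, the $L^p$-norm of the last sum is at most $\|R\|_p\sum_{k\ge0}\pi(\omega^{pr})^{k/p}<\infty$.

*Second ladder time.* Let $L_i$ be the constant attached in the same way to $\mathbf e_i$. Set

$$v_i=\frac{2\log^+(L_i/A)}{\log(1/\kappa)},\qquad U_k=\sum_{i\le k}(v_i-1),$$

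where $A$ is so large that $\mathbb Ev_1<1$ and $\mathbb P[\tau=1,v_1=0]>0$. Call $k\ge0$ a cut if $U_j\le U_k$ for all $j\ge k$. Since $U_k\to-\infty$, there are infinitely many cuts $k_0<k_1<\cdots$. Let $H$ consist of the first $k_0$ excursions. Let $B_j$ consist of the excursions with indices in $]k_{j-1},k_j]$.

Given integers $m_0<\dots<m_j$, these are the first $j+1$ cuts exactly when the following hold:

- $U_i<U_{m_0}$ for $0\le i<m_0$;
- for $1\le a\le j$, $U_{m_a}\le U_{m_{a-1}}$ and $U_i<U_{m_a}$ for $m_{a-1}<i<m_a$;
- $m_j$ is a cut.

These conditions involve disjoint groups of excursions. The last one has a probability $\varpi$ that does not depend on $m_j$. Let $\tau'=\min\{k\ge1:U_k\le0\}$. Reversing the order of the excursions within each finite group shows that $H,B_1,B_2,\dots$ are independent, and that, for measurable $\phi\ge0$,

$$\mathbb E\phi(B_j)=\mathbb E\phi(\mathbf e_{\tau'},\dots,\mathbf e_1),\qquad\mathbb E\phi(H)=\varpi\sum_{k\ge0}\mathbb E[\phi(\mathbf e_k,\dots,\mathbf e_1);\,\tau'>k].$$

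By (F1), $\tau'\in L^p$. By (F2), $\Sigma=\sum_{i\le\tau'}\ell(\mathbf e_i)\in L^p$. Hence $\mathbb E\ell(B)^p<\infty$ and

$$\mathbb E\ell(H)^{p-1}\le\mathbb E[\tau'\Sigma^{p-1}]\le\mathbb E\Sigma^p<\infty .$$

The same argument applies to $\Lambda$ under $\mathcal M(p)$. The choice of $A$ gives $\mathbb P[\ell(B)=1]>0$. This proves (b).

Each $B_j$ begins at a cut, so its $i$th excursion has $v\le i$. The partial sums of that excursion are therefore $A\kappa^{-i/2}$-Lipschitz on $K$. The preceding $i-1$ excursions contract distances by $\kappa^{i-1}$. Thus (a) holds with $L=A\sum_{i\ge1}\kappa^{i/2-1}$.

The excursions end at the times $k\ge1$ with $\Omega_k\le\min_{0\le j<k}\Omega_j$. For $u>1$, the first time at which $u\Omega_k\le1$ is of this kind. At that time, by (4.1), $R_k$ maps the ball of radius $\rho u$ into $K$. This gives the first part of (c).

Finally, since $\Omega_k\to0$, deleting $Y_1$ changes only finitely many ends of excursions. Whether such an end is a regeneration time depends only on the later excursions. This gives the second part. $\square$

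For $x\in K$, let $\tilde S_n^x$ be the sum of the first $n$ terms along $B_1B_2\cdots$, started at $x$. We write $\ell=\ell(B)$, $\Lambda=\Lambda(B)$, $\mu=\mathbb E\ell$ and $T_j=\ell(B_1)+\dots+\ell(B_j)$.

LEMMA 5.2. *There are r.v.'s $D\in\mathbb N$, $V\in\mathbb R^q$ and $X\in K$, jointly independent of a copy of $(B_j)$, such that*

$$S_n=V+\tilde S_{n-D}^X\qquad\text{for }n\ge D .$$

*We have $\mathbb ED^{p-1}\le C\,\mathbb E\psi_0(Z)^{p-1}$. Under $\mathcal M(p)$, we also have $\mathbb E[D+|V|\mid Z,V_0]\le C\psi_r(Z)+|V_0|$.*

PROOF. Condition on $V_0$ and on $Z=x$. Put $u=\max\{1,d_0(x)/\rho\}$ and $\tau_x=\min\{k\ge0:u\Omega_k\le1\}$. By (4.1), $R_{\tau_x}x\in K$. The time $\tau_x$ is at most a sum of $\lceil\log u\rceil$ copies of $\min\{k:\Omega_k\le1/e\}$. Hence $\|\tau_x\|_p\le C\psi_0(x)$.

Under $\mathcal M(p)$,

$$\mathbb E\sum_{k\le\tau_x}|\xi(Y_k,R_{k-1}x)|\le(2\rho u)^r\,\mathbb E\sum_{k\le\tau_x}R(Y_k)\Omega_{k-1}^r\le C\psi_r(x).$$

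Here we used Wald's identity if $r=0$, and $\pi(\omega^r)<1$ if $r>0$. Now apply Proposition 5.1 to $(Y_{\tau_x+n})_{n\ge1}$, and take $D=\tau_x+\ell(H)$, $V=S_D$ and $X=Z_D$. $\square$

**6. Fourier operators on $\mathcal B$.** Let $\mathcal B$ be the Banach algebra of complex Lipschitz functions on $K$, with norm $\|h\|=\|h\|_\infty+\operatorname{Lip}h$. Define

$$F(\theta,t)h(x)=\mathbb E\big[e^{i\theta\ell+it\cdot\xi(B,x)}h(Bx)\big],$$

$$J(\theta,t)=\sum_{j\ge0}e^{ij\theta}J_j(t),\qquad J_j(t)(x)=\mathbb E\big[e^{it\cdot\xi_j(B,x)};\,\ell>j\big].$$

Throughout, $t$ ranges over a bounded set. By Proposition 5.1(a),

$$\|Fh\|_\infty\le\|h\|_\infty,\qquad\operatorname{Lip}(Fh)\le\kappa\operatorname{Lip}h+L|t|\,\|h\|_\infty.\tag{6.1}$$

LEMMA 6.1. (i) *$F$ and its $\theta$-derivatives of order at most $\lfloor p\rfloor$ are norm continuous in $(\theta,t)$. Moreover, $\|J_j(t)\|\le C\,\mathbb P[\ell>j]$.*

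(ii) *Under $\mathcal M(p)$ with $2\le p\le3$, $F$ is of class $C^2$. If $\eta=p-2>0$, its second derivatives are $\eta$-Hölder, and*

$$\|\partial_\theta^a(J(\theta,t)-J(\theta,0))\|\le C|t|^\eta,\qquad a=0,1 .$$

PROOF. We have $\|h\circ B\|\le\|h\|$. For $\xi_j=\xi_j(B,\cdot)$, Proposition 5.1(a) gives

$$\|\xi_j\|\le C\Lambda,\qquad\|e^{it\cdot\xi_j}\|\le C,\qquad\|e^{it\cdot\xi_j}-e^{it'\cdot\xi_j}\|\le C\min\{1,|t-t'|\Lambda\}.$$

Each derivative in $\theta$ brings down a factor at most $\ell$, and each derivative in $t$ a factor of norm at most $C\Lambda$. Differentiability and continuity in norm follow by dominated convergence. The increments in (ii), over a distance $u$, are bounded by $C\,\mathbb E[\Lambda^2\min\{1,u\Lambda\}]\le Cu^\eta\,\mathbb E\Lambda^p$. $\square$

Set $\varphi_n(t)(x)=\mathbb Ee^{it\cdot\tilde S_n^x}$.

LEMMA 6.2. *If $I-F(\theta,t)$ is invertible for every $\theta$, then*

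$$\varphi_n(t)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-in\theta}\,\Phi(\theta,t)\,d\theta,\qquad\Phi=(I-F)^{-1}J .$$

PROOF. Write $F(\theta,t)=\sum_{j\ge1}e^{ij\theta}F_j$, where $F_j$ is the contribution of $\{\ell=j\}$. Conditioning on $B_1$ gives $\varphi_n=J_n+\sum_{j=1}^nF_j\varphi_{n-j}$. As in (6.1), $\sum_jz^jF_j$ has spectral radius at most $|z|$ when $|z|\le1$. So, for $|z|<1$,

$$\sum_nz^n\varphi_n=\Big(I-\sum_jz^jF_j\Big)^{-1}\sum_jz^jJ_j .$$

The right side extends continuously to $|z|=1$, and Cauchy's formula concludes. $\square$

To bound such coefficients, put $\nabla_n\phi(\theta)=\phi(\theta+\pi/n)-\phi(\theta)$ for $2\pi$-periodic $\phi$. With integrals taken over one period,

$$\Big\|\int e^{-in\theta}\phi\Big\|\le\frac12\int\|\nabla_n\phi\|\le\frac\pi{2n}\int\|\phi'\|,\tag{6.2}$$

the second inequality holding when $\phi$ is $C^1$.

**7. The spectrum of $F(\theta,t)$.**

PROPOSITION 7.1. *The operator $I-F(\theta,t)$ is invertible if $t=0$ and $\theta\notin2\pi\mathbb Z$. If $\xi$ is not arithmetic, it is also invertible whenever $t\ne0$.*

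PROOF. The unit ball of $\mathcal B$ is relatively compact for $\|\cdot\|_\infty$. By (6.1) and Hennion (1993, Corollary 1), the essential spectral radius of $F$ is at most $\kappa$. So it suffices to exclude a solution of $Fh=h$ with $\|h\|_\infty=1$.

If $t=0$, (6.1) forces $h$ to be constant. Then $\mathbb Ee^{i\theta\ell}=1$, and $\mathbb P[\ell=1]>0$ gives $\theta\in2\pi\mathbb Z$.

Let $t\neq0$, and choose $x^*\in K$ with $|h(x^*)|=1$. The r.v.

$$e^{i\theta T_j+it\cdot\tilde S^{x^*}_{T_j}}\,h(B_j\cdots B_1x^*)$$

has modulus at most 1 and mean $h(x^*)$. It therefore equals $h(x^*)$ a.s. The same holds for every shift of the sequence $(B_j)$.

We claim that, almost surely, the limit along regeneration times

$$W(x;Y_1,Y_2,\dots)=\lim_T\,e^{i\theta T+it\cdot S_T^x}\,h(R_Tx)$$

exists for all $x\in M$, has modulus 1, and is locally Lipschitz in $x$. Indeed, given a ball, choose a regeneration time $T$ at which it is mapped into $K$. From then on, compare the orbit of $y=R_Tx$ with the orbit of $x^*$. After $j$ further words, they are within $\kappa^j\operatorname{diam}K$ of each other. The difference of their sums over the $j$th word is an $L\kappa^{j-1}$-Lipschitz function of $y$ that vanishes at $x^*$. These functions are summable in $\mathcal B$, which proves the claim.

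Now let $Z$ have law $\nu$. Put $W_n=W(Z_n;Y_{n+1},Y_{n+2},\dots)$ and $w_0(x)=\mathbb EW(x;Y_1,Y_2,\dots)$. By Proposition 5.1(c),

$$W_0=e^{in\theta+it\cdot S_n^Z}\,W_n.\tag{7.1}$$

Consequently,

$$\mathbb E\big|W_0-\mathbb E[W_0\mid Z,Y_1,\dots,Y_n]\big|=\mathbb E|W_n-w_0(Z_n)|=\mathbb E|W_0-w_0(Z)| .$$

The left side tends to 0, so $W_0=w_0(Z)$ a.s. By Fubini's theorem, some realization $w$ of $W$ equals $w_0$ $\nu$-a.e. It is locally Lipschitz and has modulus 1. Then (7.1) with $n=1$ is (2.3) with $\lambda=e^{-i\theta}$, so $\xi$ is arithmetic. $\square$

The operator $F(0,0)$ fixes the constants and contracts $\operatorname{Lip}$ by the factor $\kappa$. So 1 is a simple eigenvalue, and the rest of the spectrum lies in the disc of radius $\kappa$. Standard perturbation theory applies on a box

$$\mathcal U=\{|\theta|\le\theta_0,\ |t|\le t_0\},$$

which we shrink as needed. It gives a simple eigenvalue $\lambda(\theta,t)$ near 1, its eigenprojection $\Pi(\theta,t)$, and operators $N(\theta,t)$ such that

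$$(I-F)^{-1}=\frac{\Pi}{1-\lambda}+N\qquad\text{when }\lambda\ne1.\tag{7.2}$$

The functions $\lambda,\Pi,N$ are given by Cauchy integrals of the resolvent, so they share the regularity of $F$. Moreover,

$$|\lambda|\le1,\qquad\lambda(\theta,0)=\mathbb Ee^{i\theta\ell},\qquad\lambda(0,-t)=\overline{\lambda(0,t)} .$$

By Proposition 7.1, for $t_0$ small, $(I-F)^{-1}$ exists and is bounded on $\{\theta_0\le|\theta|\le\pi,\ |t|\le t_0\}$.

**8. Estimates for characteristic functions.**

8.1. *The eigenvalue and the law of $S_n$.*

LEMMA 8.1. *Suppose that, along some sequence of integers $n\to\infty$, we have $(\theta_n,t_n)\to(0,0)$ and $n(\lambda(\theta_n,t_n)-1)\to z\in\mathbb C$. Then $\mathbb Ee^{in\theta_n+it_n\cdot S_n}\to e^{z/\mu}$ along this sequence.*

PROOF. Put $\lambda_n=\lambda(\theta_n,t_n)$ and $h_n=\Pi(\theta_n,t_n)1$, so that $h_n\to1$ uniformly. In the notation of Lemma 5.2,

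$$j\mapsto\lambda_n^{-j}\,e^{i\theta_nT_j+it_n\cdot\tilde S^X_{T_j}}\,h_n(B_j\cdots B_1X)$$

is a martingale whose mean tends to 1. Stop it at $j_n=\min\{j:D+T_j\ge n\}\le n$. Since $j_n/n\to1/\mu$ a.s., $\lambda_n^{-j_n}$ converges boundedly to $e^{-z/\mu}$.

On $\{D<n\}$,

$$|T_{j_n}-n|+|\tilde S^X_{T_{j_n}}-S_n|\le D+|V|+\Lambda(B_{j_n}).$$

Decomposing according to the time at which $B_{j_n}$ starts gives

$$\mathbb P[D<n,\ \Lambda(B_{j_n})>A]\le\sum_{i\ge1}\mathbb P[\ell\ge i,\ \Lambda>A]=\mathbb E[\ell;\,\Lambda>A].$$

So these differences are tight. Since $(\theta_n,t_n)\to(0,0)$, the lemma follows. $\square$

Suppose now that $q=1$, $(\pi\otimes\nu)(\xi)=0$ and $\mathcal M(2)$ holds. Write $\partial_t\lambda(0,0)=im$, where $m$ is real. Lemma 8.1 with $\theta_n=0$ and $t_n=u/n$ shows that $S_n/n\to m/\mu$ in probability. The ergodic theorem for the stationary chain then gives $m=0$. Since $|\lambda|\le1$, there is $\sigma^2\ge0$ such that

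$$\lambda(0,t)=1-\mu\sigma^2t^2/2+o(t^2).\tag{8.1}$$

8.2. *Comparison with the Gaussian law.*

PROPOSITION 8.2. *Under the hypotheses of Theorem B, with $\eta=p-2$, we have for $0<|t|\le t_0$ and $n\ge3$*

$$\|\varphi_n(t)-e^{-n\sigma^2t^2/2}\|_\infty\le C|t|^\eta\log\Big(1+\frac1{nt^2}\Big).$$

PROOF. Fix $x\in K$; all bounds below are uniform in $x$. On $\mathcal U$, set

$$a=(\Pi J+(1-\lambda)NJ)(x),\qquad Q=\frac{1-\lambda}a,\qquad Q_0=1-e^{i\theta-\sigma^2t^2/2}.$$

Since $a(0,0)=\mu$, we may assume $|a|\ge\mu/2$. By (7.2), $\Phi(x)=1/Q$ wherever $Q\neq0$. At $t=0$, $J$ is the constant function $(1-\mathbb Ee^{i\theta\ell})/(1-e^{i\theta})$. Hence $Q(\theta,0)=Q_0(\theta,0)=1-e^{i\theta}$.

Write

$$Q(\theta,t)-Q(\theta,0)=\frac{\lambda(\theta,0)-\lambda(\theta,t)}{a(\theta,t)}+(1-\lambda(\theta,0))\Big(\frac1{a(\theta,t)}-\frac1{a(\theta,0)}\Big).$$

By Lemma 6.1(ii) and (8.1):

- $\lambda(\theta,0)-\lambda(\theta,t)=\mu\sigma^2t^2/2+O(|t|^{2+\eta}+|\theta t|)$, and its $\theta$-derivative is $O(|t|)$;
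- $1/a=1/\mu+O(|\theta|+|t|^\eta)$, and its $\theta$-derivative is bounded;
- $1/a(\theta,t)-1/a(\theta,0)$ and its $\theta$-derivative are $O(|t|^\eta)$.

Since $1-\lambda(\theta,0)=O(|\theta|)$, we obtain

$$|Q-Q_0|\le C|t|^\eta(|\theta|+t^2),\qquad|\partial_\theta(Q-Q_0)|\le C|t|^\eta .$$

As $\sigma^2>0$, $|Q_0|$ is comparable to $|\theta|+t^2$. For $t_0$ small, so is $|Q|$. In particular, Lemma 6.2 applies when $0<|t|\le t_0$, and the difference $\Delta=\Phi(x)-1/Q_0$ satisfies

$$|\Delta|\le\frac{C|t|^\eta}{|\theta|+t^2},\qquad|\partial_\theta\Delta|\le\frac{C|t|^\eta}{(|\theta|+t^2)^2}.\tag{8.2}$$

These bounds also hold for $\theta_0\le|\theta|\le\pi$. There $(I-F)^{-1}$ is bounded, $\Delta$ vanishes at $t=0$, and Lemma 6.1(ii) applies directly.

The $n$th Fourier coefficient of $\Delta$ is $\varphi_n(t)(x)-e^{-n\sigma^2t^2/2}$. If $nt^2\ge1$, (6.2) and (8.2) bound it by $C|t|^\eta/(nt^2)$.

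If $nt^2<1$, we bound $|\nabla_n\Delta|$ by the first inequality of (8.2) on $|\theta|\le2\pi/n$, and by the second elsewhere. The two contributions are at most $C|t|^\eta\log(1+3\pi/(nt^2))$ and $C|t|^\eta$. This gives the result. $\square$

8.3. *Bounds without moments of $\xi$.*

PROPOSITION 8.3. *Under the hypotheses of Theorem C, for every $T>0$,*

$$\lim_{A\to\infty}\ \limsup_n\ b_n^q\int_{A/b_n\le|t|\le T}|\mathbb Ee^{it\cdot S_n}|\,dt=0 .$$

PROOF. Let $\beta>0$ be the index of $(b_n)$, and let $k=\lfloor p-1\rfloor$. Since $q\beta\le p-1<k+1$, we can fix $\beta'>\beta$ with $q\beta'<k+1$.

*Step 1: the distance from $\lambda$ to 1.* We may assume $\operatorname{Im}\partial_\theta\lambda\ge\mu/2$ on $\mathcal U$. Set

$$\gamma(t)=\min_{|\theta|\le\theta_0}|1-\lambda(\theta,t)|,$$

and let $\theta(t)$ attain the minimum. Then

$$2|1-\lambda(\theta,t)|\ge|\lambda(\theta,t)-\lambda(\theta(t),t)|\ge\frac\mu2|\theta-\theta(t)|.\tag{8.3}$$

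Taking $\theta=0$ shows that $\theta(t)$ and $\gamma(t)$ tend to 0 with $t$.

The limit law is carried by no affine hyperplane. So its characteristic function has modulus less than 1 on some set $\{0<|u|\le u_0\}$. We claim that, for all large $j$,

$$\gamma(t)\ge c/j\qquad\text{when }u_0/2\le b_j|t|\le u_0.\tag{8.4}$$

Otherwise $j\gamma(t_j)\to0$ along a subsequence of such points $t_j$. Lemma 8.1 with $\theta_j=\theta(t_j)$ would give $|\mathbb Ee^{it_j\cdot S_j}|\to1$. This contradicts the locally uniform convergence of the characteristic functions of $(S_j-a_j)/b_j$.

Since $b_j\to\infty$ and $b_{j+1}/b_j\to1$, the annuli in (8.4) cover a set $\{0<|t|\le t_1\}$, on which we may assume $\gamma\le1$. Potter's bounds [Bingham, Goldie and Teugels (1987), Theorem 1.5.6] give $b_j\ge cj^{\beta/2}$ and $b_n/b_j\le C\max\{1,(n/j)^{\beta'}\}$. Hence, for $0<|t|\le t_1$ and $A$ large,

$$\gamma(t)\ge c|t|^{2/\beta},\qquad n\gamma(t)\ge c(b_n|t|)^{1/\beta'}\quad\text{if }b_n|t|\ge A.\tag{8.5}$$

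For $t_1<|t|\le T$, redefine $\gamma(t)=1$ and $\theta(t)=0$.

*Step 2: the Fourier coefficients.* Put $\mathcal R=(I-F)^{-1}$ and $\Gamma=\gamma(t)+|\theta-\theta(t)|$. By (7.2), (8.3) and Proposition 7.1, $\|\mathcal R\|\le C/\Gamma$ for $|\theta|\le\pi$ and $0<|t|\le T$. Since $F$ has $k+1$ bounded derivatives in $\theta$,

$$\|\partial_\theta^j\mathcal R\|\le C\,\Gamma^{-j-1},\qquad j\le k+1 .$$

We have $\sum_jj^{p-1}\mathbb P[\ell>j]<\infty$ and $0\le p-1-k<1$. So $J$ has $k$ bounded continuous derivatives in $\theta$, and dominated convergence gives, uniformly in $(\theta,t)$,

$$\|\nabla_n\partial_\theta^kJ\|\le C\sum_jj^k\min\{1,j/n\}\,\mathbb P[\ell>j]=o(n^{k+1-p}).$$

Integrate by parts $k$ times in Lemma 6.2, and expand $\partial_\theta^k(\mathcal RJ)$ by Leibniz's rule. Every term other than $\mathcal R\,\partial_\theta^kJ$ has a derivative that is $O(\Gamma^{-k-2})$. For the remaining term,

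$$\|\nabla_n(\mathcal R\,\partial_\theta^kJ)\|\le C\|\nabla_n\mathcal R\|+\|\mathcal R\|\,\|\nabla_n\partial_\theta^kJ\| .$$

By (6.2), uniformly for $0<|t|\le T$,

$$\|\varphi_n(t)\|\le\frac C{(n\gamma(t))^{k+1}}+o(n^{1-p})\log\frac2{\gamma(t)}.\tag{8.6}$$

*Step 3: integration.* By Lemma 5.2,

$$|\mathbb Ee^{it\cdot S_n}|\le\mathbb P[D>n/2]+\max_{n/2\le j\le n}\|\varphi_j(t)\|_\infty,$$

and $\mathbb P[D>n/2]=o(n^{1-p})$. So $|\mathbb Ee^{it\cdot S_n}|$ also obeys the bound (8.6).

By (8.5), $\log(2/\gamma)$ is integrable on $\{|t|\le T\}$. Since $b_n^q=O(n^{p-1})$, the second term of (8.6) contributes $o(1)$ to the quantity in the proposition. The first term contributes at most

$$C\int_{|u|\ge A}|u|^{-(k+1)/\beta'}\,du+Cb_n^q\,n^{-k-1}.$$

As $(k+1)/\beta'>q$ and $k+1>p-1$, the proposition follows. $\square$

**9. Proofs of Theorems A, B, C.**

PROOF OF THEOREM A. Apply Lemma 8.1 with $\theta_n=0$ and $t_n=u/\sqrt n$. By (8.1), $\mathbb Ee^{iuS_n/\sqrt n}\to e^{-\sigma^2u^2/2}$. $\square$

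PROOF OF THEOREM B. Let $\eta=p-2$. By Esseen's smoothing inequality and Proposition 8.2, the Kolmogorov distance between the law of $\tilde S_n^x$ and $\mathcal N(0,n\sigma^2)$ is at most

$$C\int_0^{t_0}t^{\eta-1}\log\Big(1+\frac1{nt^2}\Big)dt+\frac C{\sqrt n}\le Cn^{-\eta/2},$$

uniformly in $x\in K$. The last inequality follows from the substitution $u=t\sqrt n$.

Now condition on the r.v.'s $(D,V,X)$ of Lemma 5.2. If $D\le n/2$, the conditional law of $S_n$ is within $Cn^{-\eta/2}$ of $\mathcal N(V,(n-D)\sigma^2)$. That law is within $C(|V|/\sqrt n+D/n)$ of $\mathcal N(0,n\sigma^2)$. Including the event $\{D>n/2\}$, the distance in Theorem B is therefore at most

$$Cn^{-\eta/2}+C\,\mathbb E\min\Big\{1,\frac{D+|V|}{\sqrt n}\Big\}\le Cn^{-\eta/2}\big(1+\mathbb E(D+|V|)^\eta\big).$$

By Lemma 5.2 and Jensen's inequality, the last factor is at most $C\,\mathbb E(\psi_r(Z)+|V_0|)^\eta$, as required. $\square$

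PROOF OF THEOREM C. Let $\phi_n$ be the characteristic function of $(S_n-a_n)/b_n$, and let $\phi$ be its limit. By Proposition 8.3 and Fatou's lemma, $\phi$ is integrable. So the limit law has a bounded continuous density $f$. The same proposition shows that $\phi_n1_{\{|v|\le Tb_n\}}\to\phi$ in $L^1$ for every $T>0$.

Suppose first that $h$ is continuous and integrable, and that $\hat h(t)=\int e^{-it\cdot u}h(u)\,du$ has compact support. Fourier inversion gives

$$b_n^q\,\mathbb E[h(S_n-u)]=\frac1{(2\pi)^q}\int\hat h(v/b_n)\,e^{-iv\cdot(u-a_n)/b_n}\,\phi_n(v)\,dv .$$

Since $\hat h(\cdot/b_n)\phi_n\to\hat h(0)\phi$ in $L^1$, the conclusion holds for $h$, uniformly in $u$.

For the general case, we may take $h$ real. The function

$$h_0(u)=\prod_{i=1}^q\Big(\frac{\sin^2u_i}{u_i^2}+\frac{\sin^2(u_i+1)}{(u_i+1)^2}\Big)$$

is of the preceding type and is comparable to $\prod_i(1+u_i^2)^{-1}$. So $h/h_0$ is continuous and vanishes at infinity. Given $\epsilon>0$, it is uniformly within $\epsilon$ of a real Schwartz function $h_1$ whose Fourier transform has compact support. Then

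$$(h_1-\epsilon)h_0\le h\le(h_1+\epsilon)h_0 .$$

Both bounds are of the preceding type, and their integrals differ by $2\epsilon\int h_0$. Since $f$ is bounded, letting $\epsilon\to0$ completes the proof. $\square$
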